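\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mc{T}}
\newcommand{\LIQ}{L^\infty(\G)}
\newcommand{\LIQH}{L^\infty(\wh{\G})}
\newcommand{\Mcb}{M^r_{cb}(L^1(\G))}
\newcommand{\McbH}{M^r_{cb}(L^1(\wh{\G}))}
\newcommand{\ostar}{\circledast}
\newcommand{\ten}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
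\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Module maps over the trace-zero algebra]{Module maps over the trace-zero algebra of an arbitrary locally compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crann and Neufang combined the convolutions of a locally compact quantum group $\G$ and of its dual into one associative product $\ostar$ on the trace-zero operators $\T(L^2(\G))_0$. We determine all bounded $\ostar$-module maps on $\T(L^2(\G))$, for every $\G$. They are automatically completely bounded, and each is uniquely the sum of a completely bounded multiplier and an explicit coboundary. This removes both co-amenability hypotheses from the multiplier theorem of Crann and Neufang, and corrects its statement, from which the coboundaries are missing. The proof rests on a fixed point theorem for affine actions of $\G$ on $L^1(\G)$ and on $\T(L^2(\G))$. We also describe the one-sided multipliers and the centre of $(\T(L^2(\G))_0,\ostar)$, and show that for non-trivial $\G$ this algebra is always faithful and never (operator) amenable.
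\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a locally compact quantum group. The convolutions of $L^1(\G)$ and $L^1(\wh\G)$ lift to products $\star$ and $\bullet$ on the trace class $\T=\T(L^2(\G))$. Their interaction was examined by Kalantar and Neufang \cite{KN}. Hu, Neufang and Ruan \cite{HNR}, building on \cite{JNR}, identified the completely bounded left $\star$-module maps on $\T$ with a copy $\Theta(\Mcb)$ of the completely bounded multiplier algebra. Recently, Crann and Neufang \cite{CN} discovered that
$$\rho\ostar\om=\tfrac12(\rho\star\om-\om\bullet\rho)$$
is associative on the trace-zero subspace $\T_0$, and that this algebra acts on $\T$ from either side. Their multiplier theorem \cite[Theorem 5.2]{CN} assumes that $\G$ and $\wh\G$ are both co-amenable. It asserts that the completely bounded left $\ostar$-module maps on $\T$ are then exactly $\Theta(\Mcb)$, with one additional dimension if $\G$ is compact, and dually on the right. We know of no later work on this problem.

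Here we compute the module maps with no hypothesis on $\G$, and without assuming complete boundedness. Theorem \ref{t:main} states that
\begin{align*}
{}_{\ostar}\mc B(\T)={}_{\ostar}\mc{CB}(\T)&=\Theta(\Mcb)\oplus\{\om\mapsto\tr(\om)\tau-\tau\bullet\om\mid\tau\in\T\},\\
\mc B(\T)_{\ostar}=\mc{CB}(\T)_{\ostar}&=\wh\Theta(\McbH)\oplus\{\om\mapsto\tr(\om)\tau-\tau\star\om\mid\tau\in\T\}.
\end{align*}
The second summands show that the formulas of \cite[Theorem 5.2]{CN} fail for every non-trivial $\G$. Remark \ref{r:compare} locates the error and gives an independent check for $\G=\mathbb Z_2$. The principle proposed in \cite{CN}, that $\ostar$ encodes both multiplier algebras, does hold, and for all $\G$: they are completely isometric to quotients of the two algebras above, by ideals defined in terms of $\ostar$ alone (Corollary \ref{c:quotient} and Proposition \ref{p:intrinsic}).

Our substitute for approximate identities and invariant means is Theorem \ref{t:cocycle}: every bounded cocycle of $L^1(\G)$ with values in $L^1(\G)$ or $\T$ is a coboundary. For locally compact groups, vanishing theorems of this kind are due to Losert \cite{Lo} and Bader, Gelander and Monod \cite{BGM}. Those results concern groups of isometries, whereas a quantum group only provides a semigroup of contractions. We follow the geometric proofs of the Ryll-Nardzewski theorem \cite{NA,DG} up to the point where they use distality, and then finish with the antipode.

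The same tools answer other questions left open in \cite{CN}. We describe the one-sided multipliers of $\T_0$ itself (Theorem \ref{t:T0}). For non-trivial $\G$, we show that the centre of $\T_0$ consists of the scalars if $\G$ is finite and is zero otherwise, and that $\T_0$ is neither amenable nor operator amenable. These are problems (4) and (2) of \cite[\S7]{CN}.

Section 2 fixes notation, and section 3 proves faithfulness. The fixed point theorem occupies section 4 and is applied to module maps in section 5. Section 6 treats the centre and amenability.

\section{Preliminaries}

\subsection{Locally Compact Quantum Groups}
We use the conventions of \cite{CN}, and write $\la\cdot\ra$ for closed linear span. Let $\G$ have co-multiplication $\Gamma$, left Haar weight $\vphi$ (a state if $\G$ is compact), and left and right fundamental unitaries $W$ and $V$. Its antipode is $S=R\alpha_{-i/2}$, where $R$ is the unitary antipode and $(\alpha_t)$ is the scaling group. We abbreviate
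$$A=(L^1(\G),\star),\qquad A_0=\{f\in A\mid f(1)=0\},\qquad P=\{\text{states in }A\}.$$
Thus $P$ is a convex semigroup spanning $A$, and $P-P$ spans $A_0$. For $x\in\LIQ$ and $f\in A$, put $f\star x=(\id\ten f)\Gamma(x)$, $x\star f=(f\ten\id)\Gamma(x)$ and $\bar f(x)=\overline{f(x^*)}$. Objects attached to $\wh\G$ carry a hat, and the product of $\wh A$ is written $\bullet$. We need the following standard facts; see \cite{KV1,KV2} and \cite[\S\S2--3]{CN}.

\begin{enumerate}
\item[(Q1)] The map $\lambda(f)=(f\ten\id)(W)$ is an injective homomorphism on $A$. Its range is norm dense in $C_0(\wh\G)$ and weak* dense in $\LIQH$. We have $\LIQ\cap\LIQH=\C1$, and $\LIQH\LIQ$ spans a weak* dense subspace of $\mc B(L^2(\G))$.
\item[(Q2)] $A$ is a closed ideal of $M(\G)=C_0(\G)^*$, and $\la A\star C_0(\G)\ra=\la C_0(\G)\star A\ra=C_0(\G)$. In particular, $f\star A=0$ or $A\star f=0$ forces $f=0$. The positive elements of $C_0(\G)$ on which $\vphi$ is finite have dense span in $C_0(\G)$.
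\item[(Q3)] The maps $f\mapsto f\circ\alpha_t$, $f\mapsto\bar f$ and $f\mapsto f\circ R$ are commuting isometric bijections of $A$ preserving $P$. The first two preserve products and the third reverses them. The map $t\mapsto f\circ\alpha_t$ is norm continuous. If $f^\sharp\in A$ agrees with $\bar f\circ S$ on the domain of $S$, then $\lambda(f^\sharp)=\lambda(f)^*$.
\item[(Q4)] The reduced crossed product $\la C_0(\wh\G)C_0(\G)\ra$ is a weak* dense $C^*$-subalgebra of $\mc B(L^2(\G))$ (see also \cite{HNR}).
\end{enumerate}

\subsection{Dual Products on the Trace Class}
Let $\pi:\T\to A$ and $\hat\pi:\T\to\wh A$ be the quotient maps given by restriction, and put
$$K=\ker\pi,\qquad\wh K=\ker\hat\pi.$$
Both kernels lie in $\T_0$, and $\pi(\T_0)=A_0$. With $\Gamma^r(T)=V(T\ten1)V^*$, the formula $\la\rho\star f,T\ra=\la\rho\ten f,\Gamma^r(T)\ra$ makes $\T$ a right operator $A$-module, and $\la\T\star A\ra=\T$. Dually, $\T$ is a right $\wh A$-module under $\bullet$. The two products on $\T$ are $\rho\star\om=\rho\star\pi(\om)$ and $\rho\bullet\om=\rho\bullet\hat\pi(\om)$.

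The first leg of $V$ generates $\LIQH'$. Hence, for $x,y\in\LIQ$ and $\hat x,\hat y\in\LIQH$,
\begin{equation}\label{e:actions}
\la\rho\star f,\hat xx\hat y\ra=\la\rho,\hat x(f\star x)\hat y\ra,\qquad
\la\rho\bullet\hat f,x\hat xy\ra=\la\rho,x(\hat f\bullet\hat x)y\ra.
\end{equation}
This gives the relations of \cite{KN}, which we use freely together with their duals:
$$\pi(\rho\star f)=\pi(\rho)\star f,\qquad\hat\pi(\rho\star f)=f(1)\hat\pi(\rho),\qquad(\rho\star f)\bullet\hat f=(\rho\bullet\hat f)\star f.$$
For all $\rho,\om,\tau\in\T$ they imply $\tr(\rho\ostar\om)=0$ and
$$(\rho\ostar\om)\ostar\tau-\rho\ostar(\om\ostar\tau)=\tfrac12\tr(\om)\,\rho\ostar\tau.$$
So $\T_0$ is an algebra, and $\T$ is both a left and a right $\T_0$-module, although the two actions need not commute. We also record that
\begin{gather}
2\rho\ostar\om=\rho\star\om\quad(\rho\in\wh K),\qquad\quad 2\rho\ostar\om=-\om\bullet\rho\quad(\om\in K),\label{e:kernels}\\
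2\pi(\rho\ostar\om)=\pi(\rho)\star\pi(\om)\quad(\rho\in\T_0),\qquad 2\hat\pi(\rho\ostar\om)=-\hat\pi(\om)\bullet\hat\pi(\rho)\quad(\om\in\T_0).\label{e:quotients}
\end{gather}
Exchanging $\G$ and $\wh\G$ turns $\rho\ostar\om$ into $-\om\ostar\rho$. Every statement about the left action therefore has a dual about the right action. We write ${}_\ostar\mc B(\T)$ for the bounded maps $\theta$ with $\theta(\rho\ostar\om)=\rho\ostar\theta(\om)$ for $\rho\in\T_0$ and $\om\in\T$. The right module maps form $\mc B(\T)_\ostar$, and $\mc{CB}$ indicates the completely bounded ones.

\subsection{Completely Bounded Multipliers}
A \emph{right centralizer} is a bounded linear map $m:A\to A$ with $m(f\star g)=f\star m(g)$. By \cite[Proposition 4.3, Theorem 4.5]{JNR}, we may identify $\Mcb$ with the completely bounded right centralizers under reversed composition, and there is a completely isometric anti-representation $\Theta:\Mcb\to\mc{CB}(\T)$ determined by
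$$\Theta(m)(\rho\star f)=\rho\star m(f),\qquad\rho\in\T,\ f\in A.$$
Testing on $\T\star A$ shows that $\pi\Theta(m)=m\pi$ and that $\Theta(m)$ commutes with the action of $\wh A$. Thus $\Theta(m)\in{}_\ostar\mc{CB}(\T)$, as observed in \cite[Proposition 5.1]{CN}. An element $f\in A$ is a multiplier by right convolution, and $\Theta(f)\rho=\rho\star f$.

\section{Augmentation Ideals and Faithfulness}

From now on $\G$ is an arbitrary locally compact quantum group. Part (2) of the next lemma is assumed as a hypothesis in \cite[Lemma 4.5]{CN}.

\begin{lem}\label{l:basic}\leavevmode
\begin{enumerate}
\item $\la\T\star A_0\ra=\wh K$.
\item $\la A_0\star A_0\ra=A_0$. In particular, $\pi(\wh K)$ is dense in $A_0$.
\item If $0\neq f\in A$ satisfies $f\star A_0=0$ or $A_0\star f=0$, then $\G$ is compact and $f=f(1)\vphi$. In particular, $f\notin A_0$.
\item Let $\rho\in\T$ satisfy $\rho\star A_0=0$. If $\rho\in\wh K$, or if $\G$ is not compact, then $\rho=0$.
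\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $\T\star A_0\subseteq\wh K$. If $T$ annihilates $\T\star A_0$, then $\Gamma^r(T)=T'\ten1$ for some $T'$. Co-associativity gives $\Gamma^r(T')=T'\ten1$, so $T=T'$. Thus $T\ten1$ commutes with $V$, and $T\in\LIQH=\wh K^\perp$.

(2) By (1) and (Q1), only scalars in $\LIQ$ annihilate $A\star A_0$. So $\la A\star A_0\ra=A_0$, and applying $R$ gives $\la A_0\star A\ra=A_0$. Hence $\la A\star A_0\star A\ra=A_0$. Let $x\in\LIQ$ annihilate $A_0\star A_0$, fix $a,b\in A$, and put
$$d(g)=\la a\star g\star b-a\star b,x\ra,\qquad g\in P.$$
For $g,k\in P$ we have $(a\star g-a)\star(k\star b-b)\in A_0\star A_0$, whence $d(g\star k)=d(g)+d(k)$. Since $d$ is bounded, $d=0$. So $x$ annihilates $A\star A_0\star A$, and therefore $A_0$.

(3) Using $R$, we may assume $f\star A_0=0$. For $g\in P$ and $k\in A$,
$$(f-f\star g)\star k=f\star(k-g\star k)=0,$$
so $f\star g=f$. This says that $x\star f=f(x)1$ for all $x$. Choosing $x\in C_0(\G)$ with $f(x)\ne0$, we get $1\in C_0(\G)$. Hence $\G$ is compact, and $f=f\star\vphi=f(1)\vphi$.

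(4) For $\hat x\in\LIQH$ define $\rho_{\hat x}\in A$ by $\rho_{\hat x}(x)=\la\rho,\hat xx\ra$. Then $\rho_{\hat x}\star A_0=0$ by \eqref{e:actions}, and $\rho_{\hat x}(1)=\la\rho,\hat x\ra$. Under either hypothesis, (3) gives $\rho_{\hat x}=0$. Now use (Q1).
\end{proof}

If $\G$ is compact, let $p\in\T$ be the vector state of the GNS vector $\Lambda_\vphi(1)$. As an operator, $p=\lambda(\vphi)$. This vector is a joint eigenvector for $\LIQH$, and $\hat\pi(p)$ is the identity of $\wh A$. Consequently
\begin{equation}\label{e:p}
\rho\star\vphi=p\bullet\rho,\qquad\rho\in\T,
\end{equation}
since by \eqref{e:actions} both sides take the value $\vphi(x)\la\rho,\hat x\ra$ at $x\hat x$. The following extends \cite[Remark 5.3]{CN} to all quantum groups.

\begin{prop}\label{p:faithful}
We have $\la\T_0\ostar\T_0\ra=\T_0$. The space $\{\om\in\T\mid\T_0\ostar\om=0\}$ is $\C p$ if $\G$ is compact, and is zero otherwise. The algebra $\T_0$ is left and right faithful.
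\end{prop}

\begin{proof}
By \eqref{e:kernels} and Lemma \ref{l:basic}, $\la\wh K\ostar\T_0\ra=\la\T\star A_0\star A_0\ra=\wh K$. Dually, $\la\T_0\ostar K\ra=K$. The annihilator of $K+\wh K$ is $\C1$, so $K+\wh K$ is dense in $\T_0$. This proves the first claim.

In the compact case, $\T_0\ostar p=0$ by \eqref{e:p}. Now let $\T_0\ostar\om=0$. Then $A_0\star\pi(\om)=0$ by \eqref{e:quotients}. After subtracting a multiple of $p$ if $\G$ is compact, Lemma \ref{l:basic}(3) gives $\om\in K$. Then $\om\bullet\wh A_0=0$ by \eqref{e:kernels}, and $\om=0$ by the dual of Lemma \ref{l:basic}(4). Faithfulness follows from $p\notin\T_0$ and duality.
\end{proof}

\section{A Fixed Point Theorem}

Let $X$ be a right Banach $A$-module. A \emph{cocycle} is a bounded linear map $b:A\to X$ with
$$b(g\star f)=b(g)\star f+g(1)b(f),\qquad f,g\in A.$$
It defines an affine right action of the semigroup $P$ on $X$ by
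$$v\odot g=v\star g+b(g).$$
A point $v$ is fixed exactly when $b$ is the \emph{coboundary} $b(f)=f(1)v-v\star f$.

By the weak* topology on $A$ we mean the one inherited from $M(\G)$. Right convolution by an element of $A$ is weak* continuous, by (Q2). We need two lemmas. The first uses the usual tree argument for fragmentability (cf.\ \cite{N}).

\begin{lem}\label{l:small}
Let $Q\subseteq A$ be non-empty and weak* compact, and let $\delta>0$. Then $Q$ has a non-empty relatively weak* open subset of norm diameter at most $\delta$.
\end{lem}

\begin{proof}
Suppose not. Starting from $U_\emptyset=Q$, we can choose, for each finite binary word $s$, a contraction $x_s\in C_0(\G)$ and non-empty relatively open sets $U_{s0},U_{s1}\subseteq U_s$ such that
$$\mathrm{Re}\,\la q-q',x_s\ra>\delta,\qquad q\in U_{s0},\ q'\in U_{s1}.$$
For each infinite binary word $w$, pick $q_w\in\bigcap_n\overline{U_{w|n}}$. These are uncountably many normal functionals, and any two of them differ by at least $\delta$ at some $x_s$.

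If $y\ge0$ and $\vphi(y)<\infty$, the spectral projections $1_{[1/n,\infty)}(y)$ have finite weight, so the support of $y$ is $\sigma$-finite. Countable suprema of $\sigma$-finite projections are $\sigma$-finite. By (Q2), all the $x_s$ therefore lie in $e\LIQ e$ for a single $\sigma$-finite projection $e$. The von Neumann subalgebra of $e\LIQ e$ which they generate is countably generated and has a faithful normal state, so its predual is separable. The restrictions of the $q_w$ contradict this.
\end{proof}

The failure of distality is measured by the first of the sets
$$N=\Big\{f\in A\ \Big|\ \inf_{g\in P}\norm{f\star k\star g}=0\text{ for all }k\in P\Big\},\qquad N'=\{f\circ R\mid f\in N\}.$$

\begin{lem}\label{l:N}\leavevmode
\begin{enumerate}
\item $N'$ is a left ideal of $A$, and there is a net $(h_i)$ in $P$ with $\norm{h_i\star f'}\to0$ for all $f'\in N'$.
\item If $f\in N$ and $f\star N'=0$, then $f=0$.
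\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $N$ is closed and stable under scalars, and $N\star P\subseteq N$. Given $f_1,\dots,f_n\in N$ and $\delta>0$, choose $k_1,\dots,k_n\in P$ successively so that $\norm{f_j\star k_1\star\cdots\star k_j}<\delta$. Then $g=k_1\star\cdots\star k_n$ satisfies $\norm{f_j\star g}<\delta$ for all $j$. So there is a net $(g_i)$ in $P$ with $\norm{f\star g_i}\to0$ for all $f\in N$. Applying this to $f_1\star k$ and $f_2\star k$ shows that $N$ is closed under sums. Hence $N$ is a closed right ideal. Now apply $R$, and put $h_i=g_i\circ R$.

(2) By (Q3), $N$ and $N'$ are invariant under the scaling group and under $f\mapsto\bar f$. In particular, $(f\circ\alpha_t)\star N'=0$ for all $t$. With $c_n^{-1}=\int_\R e^{-nt^2}dt$, put
$$f_n=c_n\int_\R e^{-nt^2}f\circ\alpha_t\,dt,\qquad
f_n^\sharp=c_n\int_\R e^{-n(t+i/2)^2}\,\bar f\circ\alpha_t\circ R\,dt.$$
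Then $f_n\star N'=0$ and $f_n^\sharp\in N'$, and $f_n^\sharp$ agrees with $\bar f_n\circ S$ on the domain of $S$. Thus
$$\lambda(f_n)\lambda(f_n)^*=\lambda(f_n\star f_n^\sharp)=0.$$
So $f_n=0$ for all $n$, and $f=\lim_nf_n=0$.
\end{proof}

\begin{prop}\label{p:minimal}
Let $b:A\to A$ be a cocycle. Let $Q\subseteq A$ be minimal among non-empty weak* compact convex sets invariant under $\odot$. Then $Q$ is a single point.
\end{prop}

\begin{proof}
Each orbit $q\odot P$ in $Q$ is convex and invariant, hence weak* dense in $Q$.

We first show that $Q-Q\subseteq N$, using an extreme point as in \cite{DG}. Let $q_1,q_2\in Q$ and $\delta>0$, and take an open set $U\subseteq Q$ as in Lemma \ref{l:small}. Let $e$ be an extreme point of $Q$. Choose $g\in P$ with $e\odot g\in U$, and a net $(k_j)$ in $P$ with $\frac12(q_1+q_2)\odot k_j\to e$. Along a subnet, both $q_1\odot k_j$ and $q_2\odot k_j$ converge, and both limits equal $e$ because $e$ is extreme. Eventually, then, $q_1\odot(k_j\star g)$ and $q_2\odot(k_j\star g)$ lie in $U$, so that
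$$\norm{(q_1-q_2)\star k_j\star g}\le\delta.$$
Thus $\inf_{g\in P}\norm{f\star g}=0$ for every $f\in Q-Q$. Since $(Q-Q)\star P\subseteq Q-Q$, the claim follows.

Now take $(h_i)$ from Lemma \ref{l:N}, fix $q_0\in Q$, and let $q\in Q$ be a weak* cluster point of $(q_0\odot h_i)$. For $f'\in N'$, the cocycle identity gives
$$(q_0\odot h_i)\star f'+b(f')=q_0\star h_i\star f'+b(h_i\star f')\longrightarrow0$$
in norm. Hence $q\star f'+b(f')=0$ for all $f'\in N'$. As $N'$ is a left ideal, for $g\in P$ and $f'\in N'$ we obtain
$$(q\odot g-q)\star f'=\big(q\star g\star f'+b(g\star f')\big)-\big(q\star f'+b(f')\big)=0.$$
But $q\odot g-q\in N$, so $q\odot g=q$ by Lemma \ref{l:N}(2). By minimality, $Q=\{q\}$.
\end{proof}

Bounded subsets of $A$ or $\T$ need not be relatively compact in a useful topology. We therefore find a fixed point in a larger space, and return by an $L$-projection, in the spirit of \cite{BGM}.

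\begin{thm}\label{t:cocycle}
Let $X=A$ or $X=\T$. For every cocycle $b:A\to X$ there is $v\in X$ with $\norm v\le\norm b$ and
$$b(f)=f(1)v-v\star f,\qquad f\in A.$$
\end{thm}

\begin{proof}
Put $B=\C1$ if $X=A$, and $B=C_0(\wh\G)$ if $X=\T$. In both cases $E=\la B\,C_0(\G)\ra$ is a weak* dense $C^*$-subalgebra of the von Neumann algebra $X^*$. So $X$ embeds isometrically in $E^*$ as the summand cut out by a central projection of $E^{**}$. That is,
$$E^*=X\oplus_1X_s$$
for a closed subspace $X_s$. By (Q2), the maps $(\id\ten f)\Gamma^r$ leave $E$ invariant, since they send $\hat xx$ to $\hat x(f\star x)$. Their adjoints extend the contractive action of $A$ on $X$ to $E^*$, by weak* continuous maps.

The weak* closure of $b(P)=0\odot P$ in $E^*$ is compact, convex and $\odot$-invariant. By Zorn's lemma it contains a minimal non-empty set $Q$ with these properties. For $\hat x\in B$ and $k\in A$, define
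$$r:E^*\to A,\qquad r(\nu)=k\star\nu_{\hat x},$$
where $\nu_{\hat x}\in M(\G)$ is given by $\nu_{\hat x}(x)=\nu(\hat xx)$. The map $r$ takes values in $A$ because $A$ is an ideal of $M(\G)$, and it is a bounded right $A$-module map. The formula
$$\la r(\nu),x\ra=\la\nu,\hat x(x\star k)\ra,\qquad x\in C_0(\G),$$
shows that $r$ is weak* continuous. By (Q2), it also shows that the maps $r$ separate the points of $E^*$.

Now $r(Q)$ is weak* compact, convex, and invariant for the cocycle $r\circ b$. It is minimal, since the preimage in $Q$ of a smaller such set would contradict the minimality of $Q$. By Proposition \ref{p:minimal}, every $r(Q)$ is a point. Hence $Q=\{\nu\}$, where $\nu$ is fixed and $\norm\nu\le\norm b$.

Write $\nu=v+\nu_s$ with $v\in X$ and $\nu_s\in X_s$, so that $\norm v\le\norm b$. For $g\in P$, the equation $\nu\odot g=\nu$ reads $\nu_s\star g=\nu_s+(v-v\odot g)$. Since $v-v\odot g\in X$,
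$$\norm{\nu_s}\ge\norm{\nu_s\star g}=\norm{\nu_s}+\norm{v-v\odot g}.$$
Therefore $v$ is fixed.
\end{proof}

\begin{cor}\label{c:extend}
Let $X=A$ or $X=\T$. Every bounded right $A_0$-module map $u:A_0\to X$ extends to a bounded right $A$-module map $A\to X$. Every bounded left $A_0$-module map $A_0\to A$ extends to a right centralizer of $A$.
\end{cor}

\begin{proof}
By Lemma \ref{l:basic}(2), $u$ is an $A$-module map. Fix $g\in P$. Then $f\mapsto u(f(1)g-g\star f)$ is a cocycle, so it equals $f\mapsto f(1)v-v\star f$ for some $v\in X$. Extend $u$ linearly to $A=A_0\oplus\C g$ by $u(g)=v$. Then $u(g\star f)=v\star f=u(g)\star f$ for all $f\in A$, as required. The second statement follows by conjugating with $f\mapsto f\circ R$.
\end{proof}

\section{Multipliers and Module Maps}

We begin with the module maps that are missing from \cite{CN}. For $\tau\in\T$, define
$$D_\tau(\om)=\tr(\om)\tau-\tau\bullet\om,\qquad\wh D_\tau(\om)=\tr(\om)\tau-\tau\star\om,\qquad\om\in\T,$$
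and put $\mc D=\{D_\tau\mid\tau\in\T\}$ and $\wh{\mc D}=\{\wh D_\tau\mid\tau\in\T\}$.

\begin{prop}\label{p:D}
Each $D_\tau$ lies in ${}_\ostar\mc{CB}(\T)$, has range in $K$, and satisfies $\norm{D_\tau}_{cb}\le2\norm\tau$. If $\G$ is not discrete, then $\norm\tau\le\norm{D_\tau}$. If $\G$ is discrete, then $\tau\mapsto D_\tau$ is a bijection from $K$ onto $\mc D$.
\end{prop}

\begin{proof}
The upper bound is clear, and $\pi(\tau\bullet\om)=\tr(\om)\pi(\tau)$ shows that the range lies in $K$. For $\rho\in\T_0$ and $\om\in\T$, using \eqref{e:kernels} in the last step,
\begin{align*}
D_\tau(2\rho\ostar\om)&=-\tau\bullet(\rho\star\om-\om\bullet\rho)=-\tr(\om)\,\tau\bullet\rho+(\tau\bullet\om)\bullet\rho\\
&=-D_\tau(\om)\bullet\rho=2\rho\ostar D_\tau(\om).
\end{align*}
If $D_\tau=0$, then $\tau\bullet\wh A_0=0$. By the dual of Lemma \ref{l:basic}(4), $\tau\mapsto D_\tau$ is therefore injective on $K$, and on all of $\T$ if $\G$ is not discrete. In the latter case the lower bound follows from Theorem \ref{t:cocycle} for $\wh\G$, because $D_\tau=b\circ\hat\pi$ for a cocycle $b$ on $\wh A$ of the same norm. If $\G$ is discrete and $\hat\vphi$ is the Haar state of $\wh\G$, then $D_{\tau\bullet\hat\vphi}=0$ and $\tau-\tau\bullet\hat\vphi\in K$.
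\end{proof}

Complete boundedness will come from an argument of Smith \cite{S}; compare also \cite[\S4]{HNR}.

\begin{lem}\label{l:cb}
Let $m$ be a right centralizer. Suppose that a bounded map $\theta:\T\to\T$ satisfies $\theta(\rho\star f)=\rho\star m(f)$ for all $\rho\in\T$ and $f\in A$. Then $m\in\Mcb$.
\end{lem}

\begin{proof}
The action of $A$ commutes with the $\LIQH$-bimodule structure of $\T$, and $\la\T\star A\ra=\T$. So $\Psi=\theta^*$ is an $\LIQH$-bimodule map, and it extends $m^*$.

Let $(\xi_j)\in L^2(\G)^n$ be a unit vector. As $\LIQH'$ is in standard form, the state $\sum_j\om_{\xi_j}$ on it is the vector state of some $\xi$. The map $y\xi\mapsto(y\xi_j)_j$, $y\in\LIQH'$, extended by zero, is a contractive column $a$ with entries in $\LIQH$, and $a\xi=(\xi_j)$. Write a second unit vector as $c\eta$ in the same way. For $T\in M_n(\mc B(L^2(\G)))$,
$$|\la\Psi_n(T)a\xi,c\eta\ra|=|\la\Psi(c^*Ta)\xi,\eta\ra|\le\norm\Psi\norm T.$$
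Hence $\Psi$ is completely bounded, and so is $m$.
\end{proof}

We first treat maps defined only on $\T_0$. By Proposition \ref{p:faithful}, a bounded left module map $\T_0\to\T$ has range in $\T_0$. These maps are thus exactly the bounded right multipliers of the algebra $(\T_0,\ostar)$.

\begin{thm}\label{t:T0}
A bounded linear map $\theta:\T_0\to\T$ is a left $\ostar$-module map if and only if
$$\theta=(\Theta(m)+u\circ\hat\pi)|_{\T_0}$$
for some $m\in\Mcb$ and some bounded right $\wh A$-module map $u:\wh A\to\T$.
\end{thm}

\begin{proof}
By \eqref{e:kernels} and \eqref{e:quotients}, for a bounded map $u:\wh A_0\to K$,
\begin{equation}\label{e:u}
u\circ\hat\pi|_{\T_0}\text{ is a left $\ostar$-module map}\iff u\text{ is a right $\wh A_0$-module map}.
\end{equation}
A bounded right $\wh A$-module map $\wh A\to\T$ sends $\wh A_0=\la\wh A_0\bullet\wh A_0\ra$ into $K$. So the stated maps are module maps.

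Conversely, let $\theta$ be a module map. By \eqref{e:kernels},
\begin{equation}\label{e:onK}
\theta(\rho\star\om)=\rho\star\theta(\om),\qquad\rho\in\wh K,\ \om\in\T_0.
\end{equation}
If $\om\in K$, the left side vanishes, so $\pi(\wh K)\star\pi(\theta(\om))=0$. Since $\pi(\theta(\om))\in A_0$, parts (2) and (3) of Lemma \ref{l:basic} give $\theta(\om)\in K$. Hence there is a bounded map $m:A_0\to A_0$ with $m\pi=\pi\theta$ on $\T_0$. By \eqref{e:quotients}, it is a left $A_0$-module map. Corollary \ref{c:extend} extends it to a right centralizer of $A$, still called $m$.

For $\rho\in\T$ and $f_1,f_2\in A_0$ we have $\rho\star f_1\in\wh K$, so \eqref{e:onK} gives
$$\theta(\rho\star f_1\star f_2)=\rho\star f_1\star m(f_2)=\rho\star m(f_1\star f_2).$$
By Lemma \ref{l:basic}(2), it follows that
\begin{equation}\label{e:lift}
\theta(\rho\star f)=\rho\star m(f),\qquad\rho\in\T,\ f\in A_0.
\end{equation}
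Fix $g\in P$ and define a bounded map on $\T$ by $\theta'(\rho)=\theta(\rho-\rho\star g)+\rho\star m(g)$. For every $f\in A$,
$$\theta'(\rho\star f)=\rho\star m(f-f\star g)+\rho\star f\star m(g)=\rho\star m(f).$$
Thus $m\in\Mcb$ by Lemma \ref{l:cb}.

The module map $\theta-\Theta(m)|_{\T_0}$ has range in $K$. It vanishes on $\wh K$, by \eqref{e:lift} and Lemma \ref{l:basic}(1). So it equals $u\circ\hat\pi$ for a bounded map $u:\wh A_0\to K$. By \eqref{e:u} and Corollary \ref{c:extend} for $\wh\G$, the map $u$ extends to a bounded right $\wh A$-module map $\wh A\to\T$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
For every locally compact quantum group $\G$,
\begin{enumerate}
\item ${}_\ostar\mc B(\T)={}_\ostar\mc{CB}(\T)=\Theta(\Mcb)\oplus\mc D$;
\item $\mc B(\T)_\ostar=\mc{CB}(\T)_\ostar=\wh\Theta(\McbH)\oplus\wh{\mc D}$.
\end{enumerate}
\end{thm}

\begin{proof}
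By duality it suffices to prove (1). Both summands lie in ${}_\ostar\mc{CB}(\T)$, and the sum is direct because
\begin{equation}\label{e:symbol}
\pi\circ(\Theta(m)+D_\tau)=m\circ\pi.
\end{equation}

Let $\theta\in{}_\ostar\mc B(\T)$, and apply Theorem \ref{t:T0} to $\theta|_{\T_0}$ to obtain $m$ and $u$. Since $\T_0=\ker\tr$, there is $\tau\in\T$ such that
$$\theta_1:=\theta-\Theta(m)=u\circ\hat\pi+\tr(\cdot)\tau\quad\text{on }\T.$$
Fix $\om\in\T$ of trace one, and put $f=\pi(\theta_1(\om))$. For $\rho\in\T_0$,
\begin{align*}
\theta_1(2\rho\ostar\om)&=u\big(\hat\pi(\rho)-\hat\pi(\om)\bullet\hat\pi(\rho)\big)=\theta_1(\rho)-u(\hat\pi(\om))\bullet\rho,\\
2\rho\ostar\theta_1(\om)&=\rho\star f-u(\hat\pi(\om))\bullet\rho-\tau\bullet\rho.
\end{align*}
As $\theta_1$ is a module map, $\theta_1(\rho)=\rho\star f-\tau\bullet\rho=\Theta(f)\rho+D_\tau(\rho)$ for all $\rho\in\T_0$. Therefore
$$\theta-\Theta(m+f)-D_\tau=\tr(\cdot)\sigma$$
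for some $\sigma\in\T$. The left side is a module map, which forces $\T_0\ostar\sigma=0$. By Proposition \ref{p:faithful}, either $\sigma=0$, or $\G$ is compact and $\sigma\in\C p$. In the compact case, \eqref{e:p} gives
\begin{equation}\label{e:rankone}
\tr(\cdot)p=\Theta(\vphi)+D_p.
\end{equation}
So in either case $\theta\in\Theta(\Mcb)+\mc D$.
\end{proof}

\begin{cor}\label{c:quotient}
The space $\mc D$ is the closed ideal of ${}_\ostar\mc{CB}(\T)$ consisting of the maps with range in $K$, and dually for $\wh{\mc D}$. The maps $\Theta$ and $\wh\Theta$ induce completely isometric anti-isomorphisms
$$\Mcb\cong{}_\ostar\mc{CB}(\T)/\mc D,\qquad\McbH\cong\mc{CB}(\T)_\ostar/\wh{\mc D}.$$
\end{cor}

\begin{proof}
If $\theta=\Theta(m)+D_\tau$, then $m^*=\theta^*|_{\LIQ}$ by \eqref{e:symbol}. So $\theta\mapsto m$ is completely contractive and respects composition. Its kernel is $\mc D=\{\theta\mid\pi\theta=0\}$, and the complete isometry $\Theta$ is a right inverse.
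\end{proof}

\begin{remark}\label{r:compare}
In view of \eqref{e:rankone}, parts (1) and (2) of \cite[Theorem 5.2]{CN} amount to $\mc D=0$ for non-compact $\G$, and $\mc D=\C D_p$ for compact $\G$. However, $\dim\mc D\ge\dim K$ by Proposition \ref{p:D}. This dimension is $d^2-d$ if $d=\dim\LIQ$ is finite. It is infinite otherwise, as $\hat\pi(K)$ is dense in $\wh A_0$. So those statements and their duals fail for every non-trivial $\G$, as does \cite[Corollary 5.4]{CN}.

For a direct check, take $\G=\mathbb Z_2$. Then $\T_0$ is a unital algebra of dimension $3$ \cite[Example 4.4]{CN}, and $\T=\T_0\oplus\C p$ with $\T_0\ostar p=0$. The left module maps therefore form a space of dimension $4$, while $\Theta(\ell^1(\mathbb Z_2))+\C\,\tr(\cdot)p$ has dimension at most $3$.

The proof in \cite{CN} uses a state $\tilde m$ on $\mc B(L^2(\G))$ which is claimed to satisfy
$$\tilde m\big((\rho\ten\id)\Gamma^r(T)\big)=\tr(\rho)\,\tilde m(T)$$
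for all $\rho$ and $T$. For $T\in\LIQH$ the left side equals $\la\rho,T\ra$, so no such state exists unless $\G$ is trivial.
\end{remark}

The maps $u$ in Theorem \ref{t:T0} cannot in general be replaced by elements of $\T$.

\begin{example}\label{ex:free}
Let $\G$ be the free group $G$ on an infinite set $F$, so that $\wh A$ is the Fourier algebra $A(G)$. Restriction to $F$ maps $A(G)$ boundedly into $\ell^2(F)$ \cite{Le}. Hence
$$\la u(v),T\ra=\sum_{s\in F}v(s)\la T\delta_e,\delta_s\ra$$
defines a bounded map $u:A(G)\to\T$. It satisfies $\la u(v),x\lambda(s)\ra=1_F(s)v(s)x(s)$ for $x\in\ell^\infty(G)$, so it is a module map by \eqref{e:actions}. Suppose $u\circ\hat\pi=\Theta(m)+D_\tau$ on $\T_0$. Applying $\pi$ gives $m(A_0)=0$, so $A_0\star m(A)=0$, and $m=0$ by Lemma \ref{l:basic}(3). Then $u(1_{\{s\}})=-\tau\bullet1_{\{s\}}$ for all $s\in F$. So infinitely many entries in one row of $\tau$ equal $-1$, which is impossible. This multiplier of $\T_0$ therefore does not extend to a module map on $\T$.
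\end{example}

\section{The Centre and Amenability}

In this section $\G$ is non-trivial, so $A_0$ and $\wh A_0$ are non-zero. By \eqref{e:quotients}, $K$, $\wh K$ and $J:=K\cap\wh K$ are ideals of $\T_0$. By \eqref{e:kernels}, $\wh K\ostar K=0$. The ideal $J$ contains $(\sigma\star f)\bullet\hat f$ for all $\sigma\in\T$, $f\in A_0$ and $\hat f\in\wh A_0$. It is therefore non-zero, by the following lemma.

\begin{lem}\label{l:tensor}
Let $f_1,\dots,f_n\in A$ and $\hat f_1,\dots,\hat f_n\in\wh A$. If $\sum_j(\sigma\star f_j)\bullet\hat f_j=0$ for all $\sigma\in\T$, then $\sum_jf_j\ten\hat f_j=0$.
\end{lem}

\begin{proof}
We may assume that the $f_j$ are linearly independent. By \eqref{e:actions}, $\sum_j(f_j\star x)(\hat f_j\bullet\hat x)=0$ for all $x\in\LIQ$ and $\hat x\in\LIQH$. For $x=(\id\ten\om)(W)$, the pentagonal relation gives $f_j\star x=(\id\ten\om)(W(1\ten\lambda(f_j)))$. As $\om\in\T$ is arbitrary and $W$ is unitary,
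$$\sum_j(\hat f_j\bullet\hat x)\ten\lambda(f_j)=0.$$
Hence $\hat f_j\bullet\hat x=0$ for all $\hat x$, and $\hat f_j=0$ by (Q2).
\end{proof}

We first show that the ideals in Corollary \ref{c:quotient} are determined by $\ostar$.

\begin{prop}\label{p:intrinsic}
$J$ is the largest ideal of $\T_0$ with zero square, and
$$K=\{\om\in\T_0\mid J\ostar\om=0\},\qquad\wh K=\{\rho\in\T_0\mid\rho\ostar J=0\}.$$
\end{prop}

\begin{proof}
We know that $J\ostar K=\wh K\ostar J=0$. Let $L$ be an ideal with zero square, so that $\pi(L)$ is such an ideal of $A_0$. If $k=f\star f_0$ with $f\in\pi(L)$ and $f_0\in A_0$, then $k\star A\star k=0$. Thus $\lambda(k)\LIQH\lambda(k)=0$, and $k=0$. By Lemma \ref{l:basic}(3), $\pi(L)=0$. Dually $\hat\pi(L)=0$, so $L\subseteq J$.

If $\om\in\T_0$ and $J\ostar\om=0$, then $(\sigma\star f\star\pi(\om))\bullet\hat f=0$ for all $\sigma\in\T$, $f\in A_0$ and $\hat f\in\wh A_0$. Lemma \ref{l:tensor} gives $A_0\star\pi(\om)=0$, so $\om\in K$. The formula for $\wh K$ is dual.
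\end{proof}

The next theorem contains, without its hypotheses, the non-commutativity result \cite[Proposition 4.7]{CN}.

\begin{thm}
If $\G$ is finite, the centre of $(\T_0,\ostar)$ consists of the multiples of the identity. Otherwise the centre is zero.
\end{thm}

\begin{proof}
Let $z$ be central, and put $a=\pi(z)$ and $\hat a=\hat\pi(z)$. By \eqref{e:kernels}, $\rho\star a=-\rho\bullet\hat a$ for $\rho\in J$. Lemma \ref{l:tensor} then gives
$$(f\star a)\ten\hat f=-f\ten(\hat f\bullet\hat a),\qquad f\in A_0,\ \hat f\in\wh A_0.$$
So there is a scalar $c$, depending linearly on $z$, with $f\star a=cf$ and $\hat f\bullet\hat a=-c\hat f$ for all such $f$ and $\hat f$.

Suppose $c=0$. Then $z\in J$ by Lemma \ref{l:basic}(3) and its dual. For $\rho\in\wh K$ we get $z\star\rho=2z\ostar\rho=2\rho\ostar z=0$. Parts (2) and (4) of Lemma \ref{l:basic} give $z=0$. Thus the centre has dimension at most one.

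Suppose $c\ne0$, and let $g\in P$. Then $g-c^{-1}a\star g$ is non-zero and is annihilated on the left by $A_0$, so $\G$ is compact. Likewise $\wh\G$ is compact, so $\G$ is finite. Finally, $\T_0$ is unital when $\G$ is finite \cite[Corollary 4.12]{CN}.
\end{proof}

Let $Y$ be the Banach space (respectively, operator space) projective tensor square of $\T_0$, with multiplication map $\mu:Y\to\T_0$. Recall that $\T_0$ is (operator) \emph{biflat} if there is a (completely) bounded bimodule map $s:\T_0\to Y^{**}$ such that $\mu^{**}s$ is the canonical inclusion. (Operator) amenability implies this: take $s(\rho)=\rho\cdot d$ for a virtual diagonal $d$.

\begin{thm}
The algebra $(\T_0,\ostar)$ is neither biflat nor operator biflat. In particular, it is neither amenable nor operator amenable.
\end{thm}

\begin{proof}
In either setting, $\beta(\rho\ten\om)=-\frac12\om\bullet\rho$ defines a bounded map $Y\to\T_0$. It vanishes on $\wh K\ten\T_0$, and by \eqref{e:kernels} it agrees with $\mu$ on $\T_0\ten K$. By weak* continuity,
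$$\beta^{**}(n\cdot y)=0,\qquad\beta^{**}(y\cdot n)=\mu^{**}(y\cdot n),\qquad n\in J,\ y\in Y^{**}.$$
Suppose that $s$ exists, and let $n'=\rho\ostar n\ostar\om$ with $n\in J$ and $\rho,\om\in\T_0$. Then
$$s(n')=(\rho\ostar n)\cdot s(\om)=s(\rho)\cdot(n\ostar\om).$$
The first expression gives $\beta^{**}s(n')=0$, and the second gives $\beta^{**}s(n')=n'$. So $\T_0\ostar J\ostar\T_0=0$. Since $J\ne0$, this contradicts Proposition \ref{p:faithful}.
\end{proof}

\section{Outlook}

We leave the following questions open.
\begin{enumerate}
\item For which $\G$ does every one-sided multiplier of $\T_0$ extend to a module map on $\T$? Example \ref{ex:free} shows that some condition is needed.
\item By Proposition \ref{p:intrinsic}, the Banach algebra $\T_0$ determines $A_0$ and $\wh A_0$. How much of $\G$ does it determine?
\item Is there an analogue of Theorem \ref{t:main} for the product on the nuclear operators on $L^p(G)$ constructed in \cite[\S6]{CN}?
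\end{enumerate}

\end{document}
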